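# Dimer liquid and its phase transitions in the geometrically frustrated generalized $XY$ model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The triangular-lattice $XY$ model with antiferromagnetic (AFM) coupling $\Delta$ and $q$-th order antinematic (AN$q$) coupling $1-\Delta$ is studied analytically for every $q$ divisible by 3. Its canted (CAFM) phase has so far been known only from numerical work. We prove that the CAFM ground states are, up to global symmetries, the dimer coverings of the honeycomb lattice. They exist up to an exactly determined threshold, which is $\Delta_c\approx0.9496$ for $q=3$. At low positive temperatures we prove chiral long-range order, and we prove that the AFM-CAFM transition is of first order. For $q=3$ and $\Delta=0.8$, more than 99% of the dimer entropy is shown to survive as $T\to0$. If subsequently $\Delta\to0$, the spin correlations decay with the exact exponent $2/q^2$. Finally, a Coulomb-gas analysis, which is not a rigorous proof, finds the continuous boundaries of the CAFM phase to be of the Berezinskii-Kosterlitz-Thouless type, rather than weak Ising and weak three-state Potts.

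## I. Introduction

Planar spins in two dimensions cannot order [1], but they can form a critical phase that ends at a Berezinskii-Kosterlitz-Thouless (BKT) transition [2]. On a triangular lattice an AFM coupling adds a discrete variable, the chirality, which can have true long-range order (LRO) [3].

A second source of frustration appears in the generalized model

$$\mathcal H=\sum_{\langle i,j\rangle}V(\phi_i-\phi_j),\qquad V(\theta)=\Delta\cos\theta+(1-\Delta)\cos q\theta . \tag{1}$$

If $q$ is divisible by 3, the $120^\circ$ structure minimizes the first term and maximizes the second. Žukovič [4] found numerically that this conflict produces a canted state with unsaturated order parameters and an enhanced correlation exponent. Lach and Žukovič [5] obtained the Monte Carlo phase diagram for $q=3$, with a CAFM phase between the AN3 and AFM phases for $0<\Delta\lesssim0.997$. They assigned its two boundaries to the weak three-state Potts and weak Ising classes. Later they reported the same topology up to $q=15$ and noted that the canted state is macroscopically degenerate [6]. These works do not determine the ground-state manifold or its entropy.

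The closest theoretical work concerns another model. Korshunov [7] mapped the ground states of a uniformly frustrated $XY$ model on the dice lattice to the height model of the triangular Ising antiferromagnet [8]. He argued that spin waves do not order the heights, and that dislocations, which carry half-vortices, destroy the height correlations at any $T>0$.

Here we solve the ground-state problem of model (1) and prove several properties of its equilibrium states. We then adapt Korshunov's picture of defects. Their vorticity is different in model (1), and this allows a critical dimer phase at $T>0$.

## II. Model and Methods

### A. Notation and Known Results

Throughout, $q$ is a positive multiple of 3, $r=\Delta/(1-\Delta)$ and $\beta=1/T$. Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be unit lattice vectors with zero sum. Orient each bond $e$ along one of them, and let $\theta_e$ be the increment of $\phi$ along it. On every triangle $t$, upward or downward, $\theta_1+\theta_2+\theta_3=0 \pmod{2\pi}$. Put

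$$W=\sum_{j=1}^3V(\theta_j),\qquad U_t=\tfrac12(W-\min W),\qquad \kappa_t=\frac{2}{3\sqrt3}\sum_{j=1}^3\sin\theta_j .$$

Then $\mathcal H=\sum_tU_t$ up to a constant, and $\kappa_t$ is the staggered chirality. The function $U_t\ge0$ is symmetric in the three spins of $t$.

A *ground state* has all $U_t=0$. One is obtained by assigning the angles of a minimizer of $W$ to the three bond directions. A *state* is a translation-invariant Gibbs measure, for example any thermodynamic limit with periodic boundary conditions.

Besides the standard theory of Gibbs measures [9], we use two known results.

1. The maximal entropy of a translation-invariant measure on honeycomb dimer coverings is $s_0=0.32306\ldots$ per site of the triangular lattice. Exactly one measure, $\nu_0$, attains it. Under $\nu_0$, the dimers crossing a lattice line form a determinantal process with kernel $\sin[\pi(i-j)/3]/[\pi(i-j)]$ [10,11].

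2. Let $\mathcal N_\ell$ count the dimers on $\ell$ consecutive bonds of such a line. Its generating function is a Toeplitz determinant. For $|\alpha|<1/2$ and $\ell\to\infty$, the Fisher-Hartwig theorem [12] gives, with $\mathcal G$ the Barnes function,

$$\big\langle e^{-2\pi i\alpha(\mathcal N_\ell-\ell/3)}\big\rangle_{\nu_0}\sim[\mathcal G(1+\alpha)\mathcal G(1-\alpha)]^2(\sqrt3\,\ell)^{-2\alpha^2}. \tag{2}$$

### B. Chessboard Estimate

Excitations are controlled by a chessboard estimate [13]. Its usual proof needs orthogonal mirrors, and mirrors perpendicular to the lattice lines cut our bonds. We therefore give a proof that uses the lattice lines only. The passage to infinite volume follows an idea of Hadas and Peled [14].

**Lemma.** There is a constant $C_q$ such that for all $\Delta\in[0,1]$, $T\le1$ and $\delta>0$, every state $\mu$ and every finite set $A$ of triangles,

$$\mu(U_t\ge\delta\ \text{for all }t\in A)\le\big(C_qT^{-1/2}e^{-\delta/T}\big)^{|A|}. \tag{3}$$

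*Proof.* For a set $f$ of "deleted" triangles and a finite set $\Lambda$ of triangles, let

$$Z_\Lambda(f)=\int\exp\Big(-\beta\sum_{t\in\Lambda\setminus f}U_t\Big)\prod_i\frac{d\phi_i}{2\pi}.$$

If $f$ is doubly periodic, with density $\rho(f)$, the limit $P(f)=\lim|\Lambda|^{-1}\ln Z_\Lambda(f)$ exists and does not depend on boundary conditions. Put $p=P(\emptyset)$ and $E(f)=P(f)-[1-\rho(f)]p$. We first show that $E(f)\le0$.

Let $B(f)$ be the number, per triangle, of bonds that separate a deleted from an undeleted triangle. For each $\epsilon>0$ there is a $C$ such that

$$E(f)\le\epsilon+CB(f)\quad\text{for all periodic }f. \tag{4}$$

To see this, cut the plane into large equal blocks and delete the triangles touching the cuts, which only increases $Z$. A block disjoint from $f$ contributes at most $p+\epsilon$ per triangle. Every other block contributes at most zero. A block that is only partly in $f$ contains a separating bond, which gives (4).

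Next choose the lattice direction with the most separating bonds, and cut the plane into elementary strips along it. Let $f_j$ be the periodic pattern generated by repeatedly reflecting strip $j$. It has no separating bonds in the chosen direction. Hence, averaged over $j$, $\rho(f_j)$ equals $\rho(f)$ and $B(f_j)$ is at most $\frac23B(f)$.

Let $M_j$ be the transfer operator across a piece of strip $j$ of length $L$. Its adjoint describes the mirror image of that piece. The partition function of $L$ strips is at most $\prod_j\|M_j\|$, and

$$\|M_j\|^{2L}\le\operatorname{Tr}(M_jM_j^*)^L=\exp[4L^2P(f_j)+o(L^2)].$$

So $P(f)$ is at most the average of $P(f_j)$, and the same holds for $E$. Applying (4) to each $f_j$ shows that (4) holds with $C$ replaced by $2C/3$. Iterating, and then letting $\epsilon\to0$, gives $E(f)\le0$.

Now let $f$ be any subset of a rhombus $\Lambda$ of side $L$. Repeating it periodically gives $\ln Z_\Lambda(f)\le(|\Lambda|-|f|)p+O(L)$, while $\ln Z_\Lambda(\emptyset)=|\Lambda|p+O(L)$. Boundary conditions change weights by a factor $e^{O(L)}$, so uniformly in $f$,

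$$\Big\langle\exp\Big(\beta\sum_{t\in f}U_t\Big)\Big\rangle_\mu\le e^{O(L)}e^{-p|f|}.$$

Let $Y=\exp(\beta\sum_{t\in A}U_t)$, and let $Y_1,\dots,Y_n$ be translates of $Y$ on disjoint subsets of $\Lambda$, with $n$ of order $L^2$. For $z>0$, Jensen's inequality and expansion of the product give

$$n\langle\ln(1+zY)\rangle\le\ln\Big\langle\prod_k(1+zY_k)\Big\rangle\le O(L)+n\ln(1+ze^{-p|A|}).$$

Letting $L\to\infty$ and then $z\to0$ yields $\langle Y\rangle\le e^{-p|A|}$. Restricting every spin to within an angle $T$ of a ground state shows that $e^{-p}\le C_qT^{-1/2}$. Markov's inequality now gives (3). ∎

## III. Results

### A. Ground States

For $0<u\le u_0=2\pi/(3q)$ define

$$R(u)=q\,\frac{\sin(3qu/2)}{\sin(3u/2)}\,\frac{\cos(qu/2)}{\cos(\pi/3+u/2)} .$$

**Theorem 1.** There is an $r_c>2q^2$ such that, up to permutations and an overall sign, the minimizers of $W$ are as follows.

- For $r>r_c$, only the equilateral triple $(2\pi/3,2\pi/3,2\pi/3)$.
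- For $0<r<r_c$, only the canted triple $(x,x,2\pi-2x)$. Here $x=2\pi/3+u$, and $u$ is the largest root of $R(u)=r$.
- For $r=r_c$, both triples.

*Proof.* The case $\Delta=1$ is elementary, so let $0<\Delta<1$. We first show that two angles of a minimizer coincide.

*The case $q=3$.* The numbers $z_j=e^{i\theta_j}$ are the roots of $z^3-wz^2+\bar wz-1$, where $w=\sum_jz_j$. Hence

$$W=\Delta\operatorname{Re}w+(1-\Delta)(\operatorname{Re}w^3-3|w|^2+3).$$

The Laplacian in $w$ is $-12(1-\Delta)<0$, so this function has no local minimum in the $w$ plane. If the $z_j$ are distinct, they are not collinear, and $(\theta_1,\theta_2)\mapsto w$ is a local diffeomorphism. Such a triple cannot be a minimizer.

*The case $q\ge6$.* The canted triple with $u=u_0$ minimizes $\sum\cos q\theta_j$. So at a minimizer of $W$, the sum $\sum\cos\theta_j$ is no larger than at that triple. The total spin of the triangle therefore has length at most $|1+2\cos140^\circ|$. This length is at least $\big|2|\cos(\theta_j/2)|-1\big|$, so $80^\circ\le|\theta_j|\le153^\circ$.

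Such angles sum to a multiple of $2\pi$ only if they have one sign. We may thus write $\theta_j=2\pi/3+u_j$ with $\sum u_j=0$. For $\{j,k,l\}=\{1,2,3\}$ and $d=(\theta_j-\theta_k)/2$,

$$V(\theta_j)+V(\theta_k)=-2\Delta\cos\frac{\theta_l}2\cos d+2(1-\Delta)\cos\frac{qu_l}2\cos qd .$$

A shift of $d$ by $2\pi/q$ leaves the last term unchanged. Minimality therefore forces $|d|\le\pi/q$, and hence $|u_l|\le4\pi/(3q)$.

Suppose that $\theta_1<\theta_2<\theta_3$. Stationarity in $d\ne0$ reads

$$r\cos(\theta_l/2)\sin d=q\cos(qu_l/2)\sin qd .$$

Thus $\cos(qu_l/2)>0$, so $|u_l|<\pi/q$ and all angles lie in $(90^\circ,150^\circ)$. Taking $l=1$, for which $\cos(\theta_1/2)>1/2$, also gives $r<2q^2<q^3$.

By stationarity, the three angles are zeros of $g(z)=-r\sin z-q\sin qz-\lambda$ for some real $\lambda$. On the vertical lines through $z_\pm=2\pi/3\pm3\pi/(2q)$,

$$\operatorname{Re}g(z_\pm+iy)=\pm q\cosh qy-r\sin z_\pm\cosh y-\lambda .$$

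From $g(\theta_3)=0$ we get $-\lambda<q+r\sin z_-$, so $\operatorname{Re}g<0$ on the left line. From $g(\theta_1)=0$ we get $-\lambda>r\sin z_+-q$. Since also $q(\cosh qy-1)\ge r(\cosh y-1)$, we have $\operatorname{Re}g>0$ on the right line.

The ratio $g(z)/(-q\sin qz)$ therefore has positive real part on both lines, and it tends to 1 as $|\operatorname{Im}z|\to\infty$. By the argument principle, $g$ has as many zeros between the lines as $\sin qz$, namely three. The $\theta_j$ are thus simple zeros, and $a_j=g'(\theta_j)$ have signs $+,-,+$. The residue theorem gives

$$\sum_j\frac1{a_j}=\frac1{2\pi}\int_{-\infty}^{\infty}\operatorname{Re}\Big[\frac1{g(z_++iy)}-\frac1{g(z_-+iy)}\Big]dy>0 .$$

The Hessian of $W/(1-\Delta)$ in $(\theta_1,\theta_2)$ has determinant $a_1a_2a_3\sum_j1/a_j<0$. This contradicts minimality.

*Two equal angles.* It remains, for every $q$, to minimize

$$W=2\Delta(\cos x+\tfrac12)^2+2(1-\Delta)(\cos qx+\tfrac12)^2-\tfrac32 \tag{5}$$

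over $x=2\pi/3+u\in[0,\pi]$. The second square is even in $u$ and vanishes at $\pm u_0$. The first grows on both sides of $u=0$, and for $0<u\le u_0$ it is smaller at $u$ than at $-u$. So $0\le u\le u_0$, where

$$\frac{dW}{du}=4(1-\Delta)\sin\frac{3u}2\cos\Big(\frac\pi3+\frac u2\Big)\,[r-R(u)].$$

With $y=\cos(\pi/3+u/2)>0$,

$$(\ln R)''=\frac94\Big[\frac1{\sin^2(3u/2)}-\frac{q^2}{\sin^2(3qu/2)}\Big]+\frac14\Big[\frac1{y^2}-\frac{q^2}{\cos^2(qu/2)}\Big].$$

The first bracket is nonpositive because $|\sin qs|\le q|\sin s|$. The second is negative because $\cos(3u/2)=3y-4y^3$ for $q=3$, and $qy\ge6\cos70^\circ>1$ for $q\ge6$.

Moreover $R(0^+)=2q^2$, $R'(0^+)>0$ and $R(u_0)=0$. So $R$ rises to a single maximum and then falls to zero. The only possible local minimum of $W$ with $u>0$ is the root of $R=r$ on the falling branch. At that root, $[W(u)-W(0)]/(1-\Delta)$ increases strictly with $r$, by (5). It is negative for $r\le2q^2$ and positive at $r=\max R$. Its unique zero is $r_c$. ∎

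For $q=3$ the canting angle solves $r=3(1-2\cos x)(1+2\cos3x)$. With $c=\cos x$, Eq. (5) factorizes as

$$W(u)-W(0)=\tfrac12(1-\Delta)(2c+1)^2\,[\,r-4(1-c)(4c^3-3c+2)\,].$$

Hence $r_c$ is the maximum of $4(1-c)(4c^3-3c+2)$, attained at the real root of $16c^3-12c^2-6c+5=0$:

$$r_c\approx18.84,\qquad\Delta_c\approx0.9496,\qquad x_c\approx129.1^\circ .$$

This replaces the value 0.997 of Ref. [5]. In the angular parametrization of Ref. [4] it is $183.04^\circ$, inside the bracket $183^\circ$–$184^\circ$ found there.

For $0<r<r_c$, the angles $x$ and $2\pi-2x=x-3u$ are distinct and lie in $(0,\pi)$. Adjacent triangles of a ground state therefore have the same sign $\sigma$. Each triangle has exactly one bond with the smaller angle, so these bonds form a dimer covering of the dual lattice. Conversely, every covering defines angles that sum to zero modulo $2\pi$ around each triangle, and hence a ground state.

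Let $n_e$ be the dimer occupation, and let the height $h$ have increments $\frac13-n_e$. Then **the CAFM ground states are exactly**

$$\phi_i=\phi_0+\sigma\,(\mathbf Q\cdot\mathbf r_i+2\pi\alpha h_i),\qquad\alpha=\frac{3u}{2\pi}\in\Big(0,\frac1q\Big), \tag{6}$$

where $\mathbf Q\cdot\mathbf e_k=2\pi/3 \pmod{2\pi}$. As $\Delta\to0$, $\alpha\to1/q$.

### B. Low-Temperature Phase Diagram

#### 1. Chiral order and first-order transition

**Theorem 2.**

(a) For each $\Delta\in(0,1]$ and all sufficiently small $T$, every state satisfies $\inf_{t,t'}\langle\kappa_t\kappa_{t'}\rangle>0$.

(b) For all sufficiently small $T$, the free energy per site $F(\Delta,T)$ has a kink at a point $\Delta_c(T)$. As $T\to0$, $\Delta_c(T)\to\Delta_c$, and the size of the jump of $\partial F/\partial\Delta$ tends to $2(\cos x_c+\frac12)^2/(1-\Delta_c)$. This is about 0.68 for $q=3$.

*Proof.* We use the Peierls and forbidden-gap arguments [13,15]. Fix $\Delta_*\in(0,1]$ and a small $\zeta>0$. Call a triangle *good* if its angles are within $\zeta$ of a minimizer of $W$ at $\Delta_*$. Label it by the sign and the type (equilateral or canted) of that minimizer.

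The six angles $\pm x$, $\pm(2\pi-2x)$, $\pm2\pi/3$ are distinct, so good triangles sharing a bond have equal labels. By compactness, there are $\delta>0$ and an interval $I$ around $\Delta_*$ such that $U_t\ge\delta$ for all bad triangles and all $\Delta\in I$.

Suppose $t$ and $t'$ are not joined by a path of good triangles. Then one of them is bad, or they are separated by a chain of bad triangles in which consecutive members share a vertex. By (3), infinite chains have probability zero at low $T$. At most $Cn^212^n$ closed chains of length $n$ surround a given triangle. So by (3), $t$ and $t'$ are good and equally labelled with probability $1-o(1)$ as $T\to0$. This is uniform in $t$, $t'$, $\Delta\in I$ and the state.

On a good triangle $\kappa_t$ has the sign of the label and is bounded away from zero. This proves (a).

For (b), take $\Delta_*=\Delta_c$. In an ergodic state, averaging over $t'$ shows that a single label has density $1-o(1)$. Consider $J_t=\sum_j(\cos\theta_j-\cos q\theta_j)$. It equals $J_{\rm eq}=-9/2$ on the equilateral triple. By (5) and the equality of the two energies at $\Delta_c$, on the canted triple it equals

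$$J_{\rm can}=J_{\rm eq}+\frac{2(\cos x_c+\frac12)^2}{1-\Delta_c}.$$

The function $F$ is concave in $\Delta$, and each one-sided derivative equals $\langle J_t\rangle$ in some ergodic state [9]. Throughout $I$, these derivatives are therefore within $O(\zeta)+o(1)$ of $J_{\rm can}$ or $J_{\rm eq}$. By Theorem 1 and (3), the first case holds at the left end of $I$ and the second at the right end. The derivative must jump in between. Since $\zeta$ and $I$ can be taken arbitrarily small, (b) follows. ∎

#### 2. Residual entropy and spin correlations

Spin waves could in principle select a dimer crystal. They distinguish the coverings through the bond stiffnesses $a=V''(x)$ and $b=V''(2x)$. The next result limits this effect, with the thermodynamic limit taken first.

**Theorem 3.** Let $0<\Delta<\Delta_c$ and $a,b>0$. Every limit of states as $T\to0$ is supported on the ground states (6), and its dimer distribution $\nu$ has entropy per site

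$$s(\nu)\ge s_0-\frac12\ln\frac{2a+b}{3(a^2b)^{1/3}} . \tag{7}$$

*Proof.* The statement about the support follows from (3). For the entropy we bound the pressure per site, $2p$, from both sides.

Let $\Lambda$ be a rhombus of $N$ sites with free boundaries. Near a ground state with covering $D$, a deviation $\xi$ costs $\frac12\sum_ec_e(\nabla_e\xi)^2$ to second order. Here $c_e=b$ on dimers and $c_e=a$ elsewhere, halved on the boundary. The Gaussian partition function is $(T/2\pi)^{(N-1)/2}\tau_D^{-1/2}$, where $\tau_D$ is the weighted sum over spanning trees.

As the logarithm of a determinant, $\ln\tau_D$ is concave in the $c_e$. As the logarithm of a sum of monomials, it is convex in the $\ln c_e$. At constant $c_e$, the derivative $\partial\ln\tau/\partial\ln c_e$ is the probability that $e$ belongs to the uniform spanning tree. This tends to $1/3$ far from the boundary [16].

Let $\omega=\lim N^{-1}\ln\tau$ for $c_e\equiv1$. Each triangle has stiffnesses $(a,a,b)$, so the tangent planes at $c_e\equiv1$ and at $c_e\equiv(2a+b)/3$ give, uniformly in $D$,

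$$\tfrac13\ln(a^2b)-o(1)\le N^{-1}\ln\tau_D-\omega\le\ln\frac{2a+b}3+o(1). \tag{8}$$

Put $\Phi(T)=2p-\frac12\ln(T/2\pi)+\frac\omega2$.

*Lower bound.* Restrict $Z_\Lambda$ to the cells $\{|\nabla_e\xi|<\zeta\text{ for all }e\}$ around the ground states. For small $\zeta$ these cells are disjoint, and there are at least $e^{s_0N-o(N)}$ of them. Within a cell, the energy is at most $1+O(\zeta)$ times its quadratic part.

In the corresponding Gaussian measure each $\nabla_e\xi$ has variance $O(T)$. By Šidák's inequality [17], the probability of the cell is at least the product of the probabilities of its constraints, hence at least $(1-O(T/\zeta^2))^{3N}$. Letting $N\to\infty$, $T\to0$ and $\zeta\to0$, in this order, gives

$$\liminf_{T\to0}\Phi(T)\ge s_0-\tfrac12\ln\frac{2a+b}3 . \tag{9}$$

*Upper bound.* Let $\mu_T$ be the converging sequence of states. We may average each over global rotations, which does not affect the bond angles. With entropies measured relative to $\prod d\phi_i/2\pi$, the variational principle gives $2p=s(\mu_T)-\beta\langle U_\triangle+U_\triangledown\rangle$.

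Expand the entropy $S_\Lambda$ of the marginal on $\Lambda$ by the chain rule, in lexicographic order. The first spin contributes zero and each other spin at least $s(\mu_T)$. Since $U_t\ge0$,

$$2p(N-1)\le S_\Lambda-\beta\Big\langle\sum_{t\in\Lambda}U_t\Big\rangle\le\sum_k\pi_k\ln\frac{Z_k}{\pi_k}.$$

Here $k$ runs over the cells and their common complement, $\pi_k$ is the probability of set $k$, and $Z_k$ is its partition function. The last step is the Gibbs inequality within each set.

Let $T\to0$ at fixed $N$. For the complement, $Z_k\le1$, and $\pi_k$ is exponentially small in $1/T$ by (3). For the cells, $Z_k$ is asymptotic to its Gaussian value. With $S_\Lambda(\nu)$ the Shannon entropy of the dimers in $\Lambda$, we obtain

$$\limsup\Phi(T)\le\frac{\ln2+S_\Lambda(\nu)-\frac12\min_D\ln\tau_D}{N-1}+\frac\omega2 .$$

As $N\to\infty$, (8) bounds the right side by $s(\nu)-\frac16\ln(a^2b)$. Comparison with (9) gives (7). ∎

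Table I shows that the bound is nearly $s_0$ over most of the CAFM range.

**Table I.** Values of the closed formulas for $q=3$. The entropy bound is rounded down.

| $\Delta$ | 0.2 | 0.4 | 0.555 | 0.7 | 0.8 | 0.9 |
|---|---|---|---|---|---|---|
| $x$ (degrees) | 159.7 | 159.2 | 158.4 | 157.1 | 155.1 | 149.0 |
| $\alpha$ | 0.331 | 0.326 | 0.320 | 0.309 | 0.292 | 0.242 |
| $b/a$ | 0.99 | 0.98 | 0.96 | 0.92 | 0.86 | 0.65 |
| bound (7) | 0.323 | 0.323 | 0.322 | 0.322 | 0.321 | 0.313 |

**Corollary.** Let $G_k(\ell)=\langle\cos k(\phi_{\ell\mathbf e_1}-\phi_0)\rangle$. Take first $T\to0$ and then $\Delta\to0$, along any choice of states. Then $G_q(\ell)\to\cos(2\pi\ell/3)$, and the limit of $G_1$ satisfies

$$G_1(\ell)=\big[\mathcal G(1+\tfrac1q)\,\mathcal G(1-\tfrac1q)\big]^2(\sqrt3\,\ell)^{-2/q^2}\Big[\cos\frac{2\pi\ell}3+o(1)\Big],\qquad\ell\to\infty. \tag{10}$$

*Proof.* As $\Delta\to0$, both $a$ and $b$ tend to $q^2/2$, so $s(\nu)\to s_0$. Entropy is upper semicontinuous and its maximizer is unique, hence $\nu\to\nu_0$. By (6),

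$$\phi_{\ell\mathbf e_1}-\phi_0=\sigma\,[\,2\pi\ell/3-2\pi\alpha(\mathcal N_\ell-\ell/3)\,].$$

Now let $\alpha\to1/q$ and use (2). ∎

In this limit the antinematic order is perfect, while the spin correlations decay with the exponent $\eta_1=2/q^2$, which is $2/9$ for $q=3$. This accounts for the unsaturated magnetization, and for the enhanced exponent decreasing with $q$, seen in Refs. [4,5].

### C. Magnetic-Nematic Transitions

This subsection uses the standard Coulomb-gas assumption that long distances are described by Gaussian fields and dilute vortices [2,8]. Its conclusions are renormalization-group results, not theorems.

#### 1. Stability of the CAFM phase

Fix $\sigma=+1$. Replace $\phi_0$ in (6) by a slow field $\psi$, and let $\Theta$ be the coarse-grained $2\pi h$. Since $2\pi h_i=\mathbf Q\cdot\mathbf r_i\pmod{2\pi}$, both $e^{i\phi}$ and $e^{iq\phi}$ have a slowly varying amplitude at the wave vector $\mathbf Q$. These amplitudes, $\Psi_1$ and $\Psi_q$, have the phases

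$$\vartheta_1=\psi+\alpha\Theta,\qquad\vartheta_q=q\psi+(q\alpha-1)\Theta .$$

A lattice translation multiplies each amplitude by $e^{2\pi i/3}$. The coupling $\Psi_1^q\Psi_q^*$ is therefore *forbidden*. For $q=3$ this is the cubic term responsible for the Potts transition of the unfrustrated model [18]. The lowest allowed locking term is its cube, $\cos3\Theta$.

The action is

$$\mathcal S=\frac12\int d^2r\,\big[K_s(\nabla\psi)^2+K_d(\nabla\Theta)^2\big]. \tag{11}$$

A mixed gradient term has been absorbed into $\psi$, which shifts $\alpha$ by $O(T)$. The stiffness $K_s$ is proportional to $1/T$, whereas $K_d$ is entropic. Equation (10) fixes $\pi K_d=1/4$ for small $\Delta$ and $T\to0$. Table I suggests that the corrections are small up to $\Delta\approx0.8$ for $q=3$.

A vortex with winding numbers $\mathbf v=(v_1,v_q)$ of $(\vartheta_1,\vartheta_q)$ is also a height dislocation of charge $m=qv_1-v_q$. The scaling dimensions of this vortex and of the locking term are

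$$X_{\mathbf v}=\pi K_s(v_1-\alpha m)^2+\pi K_dm^2,\qquad X_{\rm lock}=\frac9{4\pi K_d}.$$

For $|m|\le2$ and $\mathbf v\ne0$, the bound $0<\alpha\le1/3$ gives $X_{\mathbf v}\ge\pi K_s\alpha^2$, which diverges as $T\to0$. For $|m|\ge3$, we have $X_{\mathbf v}\ge9\pi K_d$. So all these dimensions exceed 2 at low $T$ whenever $2/9<\pi K_d<9/8$, an interval that contains $1/4$.

The CAFM phase is thus a stable critical phase with two Gaussian fields. The decisive inequality $9/4>2$ is the one that stabilizes floating phases of period three [19]. In Korshunov's model [7], a dislocation with $m=2$ needs no spin winding and has dimension close to 1, so the heights disorder.

#### 2. Phase boundaries

Let $\Gamma$ be the stiffness matrix of (11) in the variables $(\vartheta_1,\vartheta_q)$. The correlation exponents of $\Psi_1$ and $\Psi_q$ are $\eta_k=(\Gamma^{-1})_{kk}/2\pi$.

Unbinding of the vortices $\mathbf v=(1,0)$ disorders $\Psi_1$ only and leads to the AN$q$ phase. Unbinding of $\mathbf v=(0,1)$ disorders $\Psi_q$ only and leads to the AFM phase. For the fugacity $y$ of either type, suitably normalized,

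$$\frac{dy}{dl}=(2-\pi\,\mathbf v^{T}\Gamma\mathbf v)\,y,\qquad\frac{d\,\Gamma^{-1}}{dl}=y^2\,\mathbf v\mathbf v^{T}.$$

The flow only increases $\Gamma^{-1}$, so the locking term stays irrelevant. The quantity $K=\mathbf v^T\Gamma\mathbf v$ obeys $dK^{-1}/dl=y^2$. These are the Kosterlitz equations, so **both transitions are of the BKT type wherever they are continuous**, with $\pi K=2$ at criticality.

The identity $(\Gamma^{-1})_{11}=1/\Gamma_{11}+(\Gamma_{1q}/\Gamma_{11})^2(\Gamma^{-1})_{qq}$ and its counterpart give

$$\eta_1=\frac14+\Big(\frac{\Gamma_{1q}}{\Gamma_{11}}\Big)^2\eta_q\quad(\text{AN}q\text{-CAFM}),\qquad\eta_q=\frac14+\Big(\frac{\Gamma_{1q}}{\Gamma_{qq}}\Big)^2\eta_1\quad(\text{AFM-CAFM}). \tag{12}$$

At the small-$\Delta$ end of the first boundary, $\eta_q\to0$ and $\eta_1\to1/4$.

The data of Ref. [5] are consistent with this picture if the second terms in (12) are small. The measured ratios $\gamma/\nu=1.746(10)$ and $1.762(12)$ correspond to $\eta=0.254(10)$ and $0.238(12)$. At a BKT point, the temperature derivative of the logarithm of the order parameter grows as $\ln^2(L/L_0)$. A power-law fit then returns an apparent $1/\nu\approx2/\ln(L/L_0)$. For $L_0\approx1$ and $36\le L\le384$ this lies between 0.34 and 0.56, and the reported values range from 0.36 to 0.51.

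## IV. Summary and discussion

For every $q$ divisible by 3, we determined all ground states of model (1) and the exact extent of the canted phase. We proved chiral LRO and a first-order AFM-CAFM transition at low positive temperatures. That boundary therefore cannot belong to a single continuous universality class. We also bounded the residual entropy of the equilibrium states from below, and obtained the exact spin correlation asymptotics in the limit $T\to0$, $\Delta\to0$.

The Coulomb-gas analysis identifies the CAFM phase as a critical dimer liquid coexisting with a spin-wave mode. Translation symmetry forbids the Potts coupling, and two BKT transitions can explain the exponents previously attributed to weak universality. The picture can be tested in simulations: as $T\to0$, the correlation exponents should approach $\eta_1\approx2\alpha^2$ and $\eta_q\approx2(1-q\alpha)^2$, rather than zero.

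Several questions remain open. We have not proved algebraic decay at $T>0$ or the BKT character of the transitions. We have not located the end of the first-order line, or addressed the universality class of the chiral transition. Close to $\Delta_c$, where $b/a$ is far from 1, Theorem 3 gives no information and a dimer crystal is not excluded.
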